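\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\begin{center}
\textbf{\Large Sharp bound on the mass-to-radius ratio for electrically charged stars with a cosmological constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Using a comparison identity for static spherically symmetric solutions, we find the optimal bound on the mass-to-radius ratio of charged stars with $p_r+2p_t\leq\Omega\rho$, for every $\Omega\geq1$ and either sign of the cosmological constant $\Lambda$. For $\Omega=1$ and $\Lambda>0$ it is explicit and strictly stronger than the bound of Andr\'easson, B\"ohmer and Mussa, whose sharpness was an open question. We also determine the limits of all sequences of stars that approach our bound. For $\Lambda=0$ we show that the bound of Stelea, Dariescu and Dariescu follows from a local condition on the matter, without any Weyl-type relation.
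\end{abstract}

\section{Introduction}

The geometry outside a static, spherically symmetric charged star is fixed by its mass $M$, its charge $Q$ and the cosmological constant $\Lambda$. The interior is much less constrained, especially if the radial pressure $p_r$ may differ from the transverse pressure $p_t$, as it does for collisionless or elastic matter. One would like to know how large the compactness $M/R$ of a star of radius $R$ can be among all these interiors, since this controls the redshift of its surface.

Buchdahl \cite{Buchdahl} proved that $M/R\leq4/9$ for neutral perfect fluids whose energy density $\rho$ does not increase outwards. Andr\'easson \cite{A08} replaced these assumptions by
\begin{equation}
\rho\geq0,\qquad p_r\geq0,\qquad P\equiv p_r+2p_t\leq\Omega\rho ,
\label{ec}
\end{equation}
and obtained the sharp bound $2M/R\leq1-(1+2\Omega)^{-2}$. A shorter method, going back to Bondi \cite{Bondi}, was developed by Karageorgis and Stalker \cite{KS}.

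For charged stars obeying (\ref{ec}), the best bound known to us requires $\Omega=1$, $\Lambda\geq0$ and $q^2/r^2+\Lambda r^2\leq1$ throughout the star, where $q(r)$ is the enclosed charge. It reads
\begin{equation}
\frac MR\leq\frac29+\frac{Q^2}{3R^2}-\frac{\Lambda R^2}{3}+\frac29\sqrt{1+\frac{3Q^2}{R^2}+3\Lambda R^2}.
\label{abm}
\end{equation}
It is due to Andr\'easson \cite{A09} for $\Lambda=0$, where it is sharp, to Andr\'easson and B\"ohmer \cite{AB} for $Q=0$, and to Andr\'easson, B\"ohmer and Mussa \cite{ABM} in general. Wright \cite{Wright} extended it to higher dimensions, and other inequalities involving $\Lambda$ are compared in \cite{BDD}. Several questions were left open. The sharpness of (\ref{abm}) for $\Lambda>0$ and the case $\Lambda<0$ are posed as problems in \cite{ABM}. The charged case with $\Omega\neq1$ is set aside in \cite{A09}, which also leaves open whether anything other than a thin shell can saturate the bound.

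In this paper we answer these questions for $\Omega\geq1$. Besides (\ref{ec}), we assume only that at the surface
\begin{equation}
\eta\equiv1-\frac{Q^2}{R^2}-\Lambda R^2>0 .
\label{eta}
\end{equation}
This holds automatically if gravity at the surface is attractive. Our main result is
\begin{equation}
\frac MR<\frac12\left[1+\frac{Q^2}{R^2}-\frac{\Lambda R^2}{3}-u_*^2\right],\qquad
u_*=\frac{W_*-\sqrt{W_*^2-(1+2\Omega)\eta}}{1+2\Omega},
\label{main}
\end{equation}
where $W_*$ depends only on $\Omega$ and $\Lambda R^2$. It has the closed form
\begin{equation}
W_*=\frac{3(1+\Omega)-(2+\Omega)\Lambda R^2}{\sqrt{9-3\Lambda R^2}}\qquad\text{if }\ (2-\Omega)\Lambda\geq0 .
\label{closed}
\end{equation}
In the other cases it is given by (\ref{Wstar}) below, in terms of an explicit system of ordinary differential equations. For every $\Omega\geq1$ and all $Q,\Lambda,R$ obeying (\ref{eta}), the bound in (\ref{main}) is the exact supremum of $M/R$. In the case (\ref{closed}) it can only be approached by concentrating all the mass at the surface. Otherwise the limiting shell may enclose a neutral core, and for $\Omega=1$, $\Lambda<0$ it must do so.

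A different route to a charged bound was taken by Stelea, Dariescu and Dariescu \cite{SDD}, who applied a solution-generating technique to neutral stars obeying Buchdahl's inequality. For $\Lambda=0$ they found
\begin{equation}
\frac MR\leq\frac{4}{4+5\sqrt{1-Q^2/M^2}} .
\label{sdd}
\end{equation}
This is stronger than (\ref{abm}), but it was derived only for the generated stars, in which $g_{tt}$ and the electric potential are tied by a Weyl-type relation. Our second result removes this restriction. Let $\sigma$ be the proper charge density, $P_+=\max(P,0)$ and $\Omega>0$. Every star with $\Lambda=0$, $p_r\geq0$ and
\begin{equation}
\rho+P\geq\sqrt{\sigma^2+\left(1+\Omega^{-1}\right)^2P_+^2}
\label{cone}
\end{equation}
satisfies $M\geq|Q|$ and the sharp inequality
\begin{equation}
R\geq M+\frac{(1+\Omega)^2+\Omega^2}{2\Omega(1+\Omega)}\sqrt{M^2-Q^2},
\label{second}
\end{equation}
which is (\ref{sdd}) when $\Omega=1$.

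The paper is organized as follows. Section 2 contains the field equations, the comparison identity and the solutions with which we compare. In Section 3 we derive (\ref{main}), compare it with (\ref{abm}) and study its saturation. In Section 4 we prove (\ref{second}). We end with a summary and some open directions.

\section{The charged interior and the reference solutions}

We set $G=c=1$ and write the interior line element, for $0\leq r\leq R$, as
\[
ds^2=-N(r)^2dt^2+\frac{dr^2}{u(r)^2}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N>0,\quad u>0 .
\]
A prime denotes $d/dr$ and a dot denotes $ru\,d/dr$. In terms of $v=\dot N/N$ and $e=q/r$, the Einstein-Maxwell equations are
\begin{align}
8\pi r^2\rho&=1-u^2-2\dot u-e^2-\Lambda r^2,\label{rho}\\
8\pi r^2p_r&=u^2+2uv-1+e^2+\Lambda r^2,\label{pr}\\
8\pi r^2p_t&=\dot u+\dot v+v^2-e^2+\Lambda r^2,\label{pt}\\
4\pi r^2\sigma&=\dot e+ue .\label{sig}
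\end{align}
The first three combine into
\begin{equation}
4\pi r^2(\rho+P)=\dot v+uv+v^2-e^2+\Lambda r^2 .
\label{tol}
\end{equation}
All solutions are taken to be regular: $u,v,e$ are Lipschitz, the matter variables are bounded, and $u-1$, $v$, $e$ are $O(r^2)$ at the centre. The equations then hold almost everywhere, and $\rho,p_t,\sigma$ may have jumps. We define the mass function $m$ by
\begin{equation}
u^2=1-\frac{2m}r-\frac{\Lambda r^2}3,\qquad\text{so that}\qquad m'=4\pi r^2\rho+\frac{e^2}2\geq0 .
\label{mass}
\end{equation}
A star is a regular solution with $p_r(R)=0$. It matches the Reissner-Nordstr\"om-(anti-)de Sitter exterior with $Q=q(R)$ and $M=m(R)+Q^2/2R$. At its surface $\eta=u^2+2uv$, so $v(R)\geq0$ implies (\ref{eta}).

Until the end of Section 3 we assume $\Omega\geq1$ and (\ref{eta}). In particular $\Lambda R^2<1$.

\subsection{The comparison identity}

Let us introduce
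\[
k=1+\Omega,\qquad n=1+2\Omega,\qquad W=ku+v .
\]
The quantity $4W^2$ is the function used in \cite{KS,A09,ABM,Wright}, where it is bounded by its central value. We shall instead compare it with its value on another solution at the same radius. Equations (\ref{rho})--(\ref{pt}) give
\begin{equation}
2\dot W=k(1-u^2)-2uv-2v^2-(k+2)\Lambda r^2-\Delta,\qquad
\Delta=8\pi r^2(\Omega\rho-P)+(\Omega-1)e^2 .
\label{Wdot}
\end{equation}
The charge enters only through $\Delta$, which is nonnegative under (\ref{ec}). Substituting $v=W-ku$, we get
\begin{equation}
rW'=nW-\frac{kn}2u-\frac{H+\Delta}{2u},\qquad H=2W^2-k+(k+2)\Lambda r^2 .
\label{Wprime}
\end{equation}
We shall also need
\begin{equation}
G\equiv H-knu^2=k(u^2-1)+4kuv+2v^2+(k+2)\Lambda r^2 .
\label{G}
\end{equation}

By a \emph{reference solution} we mean a regular solution with $e=0$ and $P=\Omega\rho$, so that $\Delta=0$. Its pressure need not vanish at $R$. Mark its variables with a bar and put $D=\bar W-W$. Subtracting the two copies of (\ref{Wprime}) and using $H=\bar H-2(\bar W+W)D$, we obtain
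\begin{equation}
ruD'+(\bar W+W-nu)D=\frac12\left[kn(\bar u-u)^2+\frac{\bar G}{\bar u}(\bar u-u)+\Delta\right].
\label{id}
\end{equation}
The left-hand side equals $ru(JD)'/J$, where
\[
J=r\exp\int_0^r\left(\frac{\bar W+W}{u}-2k\right)\frac{dx}x .
\]
The integral converges and $JD$ vanishes at the centre. Also, $\bar u-u$ has the sign of $m-\bar m$. Hence, on any interval starting at the centre,
\begin{equation}
\Delta\geq0\quad\text{and}\quad\bar G\,(m-\bar m)\geq0\qquad\Longrightarrow\qquad W\leq\bar W .
\label{comp}
\end{equation}
Moreover, $W=\bar W$ at the outer end of the interval forces $u=\bar u$ on all of it.

To use (\ref{comp}) we need the sign of $G$ on reference solutions. For these, (\ref{Wprime}) reads $rW'=nv-G/2u$. Differentiating $G=H-knu^2$ and using (\ref{rho}) gives
\[
rG'=-\frac{2W}uG+4nWv+2(k+2)\Lambda r^2-kn(1-u^2-\Lambda r^2-8\pi r^2\rho).
\]
Now $4Wv-k(1-u^2)=G+2v^2-(k+2)\Lambda r^2$ and $2W/u-n=r(\ln rN^2)'$. With $g=v/r$, which is the acceleration of a static observer, we find
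\begin{equation}
(rN^2G)'=2nr^2N^2\left[4\pi k\rho+g^2-\frac{(\Omega-2)\Lambda}n\right].
\label{Gprime}
\end{equation}

\subsection{A family of reference solutions}

We now construct reference solutions labelled by a parameter $a\in[0,a_1]$, with $a_1\leq R$. Each has a constant mass function $m_a$ on $[a,R]$, and they have the following properties.
\begin{itemize}
\item[(i)] They exist on $[0,R]$, depend continuously on $a$, obey (\ref{ec}), and have $u_a^2\geq1/2$ and $v_a<u_a$.
\item[(ii)] If $G_a(r_1)<0<G_a(r_2)$, then $a<r_1<r_2$.
\item[(iii)] $G_{a_1}\geq0$ on $[0,R]$.
\end{itemize}
The member $a=0$ is always the vacuum, for which $m_0=0$ and
\begin{equation}
u_0=\sqrt{1-\frac{\Lambda r^2}3},\qquad v_0=-\frac{\Lambda r^2}{3u_0}=u_0-\frac1{u_0},\qquad G_0=\frac23(2-\Omega)\Lambda r^2+2v_0^2 .
\label{vac}
\end{equation}
If $(2-\Omega)\Lambda\geq0$ we take $a_1=0$, and (i)--(iii) follow from (\ref{vac}).

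If $(2-\Omega)\Lambda<0$ we put $g_c=\sqrt{(\Omega-2)\Lambda/n}$. By (\ref{tol}) and (\ref{mass}), a reference solution is obtained by solving
\begin{equation}
m'=4\pi r^2\rho,\qquad u\,(r^2g)'=r^2(4\pi k\rho-g^2-\Lambda),\qquad
4\pi k\rho=\begin{cases}g_c^2-g^2,&r<a,\\0,&r>a,\end{cases}
\label{family}
\end{equation}
with $m(0)=g(0)=0$ and $u$ given by (\ref{mass}). The pressures are then defined by (\ref{pr}) and (\ref{pt}). We call $r<a$ the core. We let $a_1$ be the first radius at which the core solution reaches $g^2=g_c^2$, and set $a_1=R$ if this does not happen in $[0,R]$. Thus $0\leq4\pi k\rho\leq g_c^2$ for $a\leq a_1$. By (\ref{Gprime}), $G=0$ in the core.

For the unknowns $m/r$ and $g$, (\ref{family}) is a system of Volterra equations with bounded kernels. It has a unique solution as long as $g$ and $1/u$ stay bounded, and by Gronwall's inequality this solution depends continuously on $a$. We shall establish these bounds, and also show that
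\begin{equation}
\text{once $g^2$ has reached $g_c^2$, it exceeds $g_c^2$ at all larger radii.}
\label{cross}
\end{equation}

Suppose first that $\Lambda>0$ and $\Omega>2$. Since $4(\Omega-2)\leq kn$, we have $2m/r\leq2g_c^2r^2/3k\leq\Lambda r^2/6$. Therefore $u^2>1/2$ and $r(u^2)'\leq2m/r-2\Lambda r^2/3<0$. The function $\gamma=-g$ satisfies
\[
\gamma(r)=\frac1{r^2}\int_0^rx^2\psi(x)\,dx,\qquad\psi=\frac{\Lambda+\gamma^2-4\pi k\rho}u ,
\]
and $\psi>0$ because $g_c^2<\Lambda$. In particular $v\leq0<u$. While $\gamma^2\leq\Lambda$ we have $\gamma\leq\frac{2\sqrt2}3\Lambda r<\sqrt\Lambda$, so this bound persists up to $R$. Near the centre $\gamma$ is increasing. As long as it increases, so does $\psi$, and then $\gamma\leq r\psi/3$ and $\gamma'=\psi-2\gamma/r\geq\psi/3>0$. Hence $\gamma$ increases on all of $[0,R]$, which proves (\ref{cross}).

Suppose next that $\Lambda<0$ and $1\leq\Omega<2$, so that $g_c^2\leq|\Lambda|/3$. Here $g>0$ for $r>0$, because $u(r^2Ng)'=r^2N(4\pi k\rho+|\Lambda|)$. Applying (\ref{comp}) to the vacuum, with the core as the reference solution, we get $W\geq W_0>0$ in the core. There $0=G=G_0+2(W^2-W_0^2)+2knm/r$, and so
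\[
kn\,\frac{2m}r\leq-G_0\leq\frac23|\Lambda|r^2-2v_0^2=\frac{2|\Lambda|r^2}{3+|\Lambda|r^2}<2 .
\]
As $kn\geq6$, this gives $2m/r<1/3$ in the core, and hence also outside it. Thus $u^2>(2+|\Lambda|r^2)/3$. In the core $v\leq g_cr<u$. Outside the core, at a point with $v=u$, equations (\ref{rho}) and (\ref{tol}) would give $\dot v-\dot u=3m/r-2<0$. So $v$ cannot reach $u$, and the solution extends to $R$.

To prove (\ref{cross}) in this case, note that wherever $\rho=0$,
\begin{equation}
u(g-g_c)'+\left(g+g_c+\frac{2u}r\right)(g-g_c)=F,\qquad F=|\Lambda|-g_c^2-\frac{2g_cu}r .
\label{F}
\end{equation}
Let $r_c\geq a$ be the first radius with $g=g_c$. The density is continuous and zero there, so $F(r_c)=ug'(r_c)\geq0$. For $r>a$ we have $(u^2/r^2)'=-2(1-3m/r)/r^3<0$, so $F>0$ beyond $r_c$. Then (\ref{F}) gives $g>g_c$ beyond $r_c$, as claimed.

In both cases, (\ref{Gprime}) and (\ref{cross}) show that $rN^2G_a$ vanishes on $[0,a]$, decreases until $g^2$ reaches $g_c^2$, and increases afterwards. For $a=a_1$ the decreasing stage is absent. This proves (ii) and (iii). Finally, the equation of hydrostatic equilibrium, which follows from (\ref{rho})--(\ref{pt}), takes the form
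\[
(r^3Np_r)'=r^2N\rho\left(\Omega-\frac vu\right)\geq0 .
\]
Hence $p_r\geq0$, which completes the proof of (i).

\section{The sharp bound for the mass-to-radius ratio}

The constant in (\ref{main}) is defined by
\begin{equation}
W_*=\max_{0\leq a\leq a_1}W_a(R).
\label{Wstar}
\end{equation}
By scaling, it depends only on $\Omega$ and $\Lambda R^2$. If $(2-\Omega)\Lambda\geq0$ it equals $ku_0(R)+v_0(R)$, which is (\ref{closed}).

Consider any star obeying (\ref{ec}). We claim that there is an $a\in[0,a_1]$ with
\begin{equation}
G_a\,(m-m_a)\geq0\quad\text{on }[0,R].
\label{select}
\end{equation}
The values of $a$ for which this fails form the union of
\begin{align*}
I_-&=\{a:\ G_a(r_1)<0\text{ and }m(r_1)>m_a(r_1)\text{ for some }r_1\},\\
I_+&=\{a:\ G_a(r_2)>0\text{ and }m(r_2)<m_a(r_2)\text{ for some }r_2\}.
\end{align*}
Both sets are open in $[0,a_1]$, by (i). If $a$ belonged to both, (ii) would give $a<r_1<r_2$ and hence $m(r_1)>m_a(a)>m(r_2)$, contradicting $m'\geq0$. So they are disjoint. Moreover $0\notin I_+$ because $m\geq0$, and $a_1\notin I_-$ by (iii). Since $[0,a_1]$ is connected, the two sets cannot cover it, and (\ref{select}) follows.

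For this $a$, (\ref{comp}) gives $W(R)\leq W_a(R)\leq W_*$. By (\ref{pr}), the surface condition $p_r(R)=0$ reads $2uW=nu^2+\eta$. Therefore
\begin{equation}
\Phi\big(u(R)\big)\leq0,\qquad\Phi(x)=nx^2-2W_*x+\eta .
\label{Phi}
\end{equation}
To locate the roots of $\Phi$, let $\bar u,\bar v,\bar p_r$ be the values at $R$ of any member of the family that attains the maximum in (\ref{Wstar}). By (\ref{pr}) and (i),
\[
\Phi(0)=\eta>0,\qquad\Phi(\bar u)=-8\pi R^2\bar p_r-\frac{Q^2}{R^2}\leq0,\qquad\Phi'(\bar u)=2(\Omega\bar u-\bar v)>0 .
\]
So $\Phi$ has two distinct real roots. The smaller one is the number $u_*$ in (\ref{main}), and $0<u_*<\bar u$. Thus (\ref{Phi}) gives $u(R)\geq u_*$. Equality would imply $W(R)=W_a(R)=W_*$, and then $u(R)=u_a(R)>u_*$ by the remark after (\ref{comp}), a contradiction. We conclude that
\[
1-\frac{2M}R+\frac{Q^2}{R^2}-\frac{\Lambda R^2}3>u_*^2 ,
\]
which is (\ref{main}).

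\subsection{Comparison with the earlier bounds}

For $\Lambda=0$ we have $W_*=1+\Omega$, and (\ref{main}) becomes
\begin{equation}
\frac MR<\frac{\Omega}{1+2\Omega}\,\frac{Q^2}{R^2}+\frac{1+\Omega}{(1+2\Omega)^2}\left[\Omega+\sqrt{\Omega^2+(1+2\Omega)\frac{Q^2}{R^2}}\,\right].
\label{flat}
\end{equation}
This reduces to the bound of \cite{A08} for $Q=0$ and to that of \cite{A09} for $\Omega=1$.

For $\Omega=1$ and $\Lambda>0$, the right-hand side of (\ref{abm}) is what (\ref{main}) gives if $W_*$ is replaced by $2$. The true value satisfies
\[
4-W_*^2=\frac{\Lambda R^2(8-3\Lambda R^2)}{3-\Lambda R^2}>0 ,
\]
and $u_*=\eta/(W_*+\sqrt{W_*^2-3\eta})$ is strictly decreasing in $W_*$. Hence (\ref{main}) is strictly stronger, and (\ref{abm}) is never sharp when $\Lambda>0$ and $\eta>0$. For neutral stars our bound is simply
\[
\frac MR<\frac{2(2-\Lambda R^2)}{3(3-\Lambda R^2)}=\frac49-\frac2{27}\Lambda R^2+O(\Lambda^2R^4),
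\]
whereas (\ref{abm}) has no term linear in $\Lambda$ when $Q=0$.

For $\Omega=1$ and $\Lambda<0$ the maximization in (\ref{Wstar}) is unnecessary. Here $g_c^2=|\Lambda|/3$, so at a first radius with $g=g_c$ we would have $r^2F=2v(v-u)<0$, contradicting $F(r_c)\geq0$. Thus $a_1=R$, and the core has $\rho>0$ and $G=0$ on all of $[0,R]$. By (\ref{comp}), $W_a(R)$ is strictly smaller for every $a<R$. So $W_*=W(R)$, where by (\ref{Wprime})
\[
rW'=3W-2\sqrt{3(W^2-1+2\Lambda r^2)},\qquad W(0)=2 .
\]
The relation $G=0$ can also be written as $W^2=4-3\Lambda r^2-6m/r$. Therefore
\[
\frac{2-\Lambda R^2}{\sqrt{1-\Lambda R^2/3}}<W_*<\sqrt{4-3\Lambda R^2}.
\]
Using the upper estimate in (\ref{main}) gives a weaker bound in closed form.

\subsection{Saturation of the bound}

We now construct stars with given $Q,\Lambda,R$ that come arbitrarily close to (\ref{main}). Take a maximizing reference solution, with values $\bar u,\bar v,\bar p_r$ at $R$, and put $d=\bar u-u_*>0$. Choose $u_1$ slightly larger than $u_*$ and set
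\[
v_1=\frac{\eta-u_1^2}{2u_1},\qquad e_1=\frac QR .
\]
Since $\Phi(u_1)<0$, we have $ku_1+v_1<W_*$. As $u_1\to u_*$, we have $v_1\to\bar v+kd$.

Keep the reference solution on $[0,R-\delta]$. On $[R-\delta,R]$ let $(u,v,e)$ be the affine function of $r$ that joins the reference values at $R-\delta$ to $(u_1,v_1,e_1)$ at $R$. Define the matter variables by (\ref{rho})--(\ref{sig}). The result is a regular solution with charge $Q$ and $p_r(R)=0$. As $\delta\to0$ with $u_1$ fixed, we have uniformly in the layer
\begin{equation}
4\pi r^2(\rho,\,P,\,\sigma)=\frac{ru}\delta\,\big(\bar u-u_1,\ \ u_1+v_1-\bar u-\bar v,\ \ e_1\big)+O(1).
\label{layer}
\end{equation}
The leading coefficient of $\rho$ is positive. So is that of $\Omega\rho-P$, which is $W_*-ku_1-v_1$.

It remains to check the sign of $p_r$. The right-hand side of (\ref{pr}) is a quadratic polynomial in $\xi=(r-R+\delta)/\delta$ that vanishes at $\xi=1$. Explicitly,
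\[
8\pi r^2p_r=(1-\xi)^2\big(8\pi r^2p_r\big)\big|_{R-\delta}+2\xi(1-\xi)\big[c+O(\delta)\big],\qquad
c=\bar uu_1+\bar uv_1+\bar vu_1+\Lambda R^2-1 .
\]
As $u_1\to u_*$,
\[
c\to8\pi R^2\bar p_r+d\,(\Omega\bar u-\bar v)>0 .
\]
Choosing first $u_1$ close to $u_*$ and then $\delta$ small, we obtain a star that obeys (\ref{ec}) and has $u(R)=u_1$. Hence (\ref{main}) cannot be improved.

In these stars the charge density does not change sign. Also $p_t>0$ in the layer, since $u_1+v_1-\bar u-\bar v\to\Omega d$ while $p_r$ stays bounded. In the core with $\Omega=1$, equations (\ref{pr}), (\ref{family}) and $G=0$ give $16\pi r^2p_t=8\pi r^2p_r+2m/r\geq0$. So if $(2-\Omega)\Lambda\geq0$ or $\Omega=1$, the bound remains sharp when $p_t\geq0$ is also required.

\subsection{The limiting configurations}

Conversely, take any sequence of stars obeying (\ref{ec}), with the same $Q,\Lambda,R$, whose masses tend to the supremum. We show that every subsequence has a further subsequence along which
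\begin{equation}
m^{(j)}(r)\to m_a(r)\quad\text{for all }r<R,
\label{limit}
\end{equation}
for some $a$ that attains the maximum in (\ref{Wstar}).

For the $j$-th star choose $a^{(j)}$ as in (\ref{select}), use it as the reference solution, and pass to a subsequence with $a^{(j)}\to a$. Since $u^{(j)}(R)\to u_*>0$, we have $W^{(j)}(R)\to W_*$. Hence $D^{(j)}(R)\to0$ and $W_a(R)=W_*$.

We now drop the index $j$. By (i) and $m\geq0$ there is a constant $C$, independent of $j$, with $2\bar W\leq C$ and $u\leq C$. Since $D\geq0$ and $kn\geq6$, the identity (\ref{id}) gives
\[
ruD'\geq-CD+3(\bar u-u)^2 .
\]
Consider a point where $CD\leq1/9$. If $u\leq1/3$ there, then $(\bar u-u)^2\geq1/9\geq CD$, because $\bar u>2/3$. If $u>1/3$, then $CD/u\leq3CD$. In either case
\begin{equation}
\big(r^{3C}D\big)'\geq\frac2C\,r^{3C-1}(\bar u-u)^2 .
\label{stab}
\end{equation}
Fix $r_0>0$ and take $j$ so large that $C(R/r_0)^{3C}D(R)<1/9$. Integrating (\ref{stab}) inwards from $R$, we see that $CD<1/9$ persists down to $r_0$, and that
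\[
\int_{r_0}^Rr^{3C-1}(\bar u-u)^2dr\leq\frac C2R^{3C}D(R)\to0 .
\]
So $m^{(j)}\to m_a$ in $L^2(r_0,R)$ for each $r_0>0$. The $m^{(j)}$ are monotone and $m_a$ is continuous, which gives (\ref{limit}).

Since $u_*<u_a(R)$, a positive amount of mass always concentrates at $r=R$. If $(2-\Omega)\Lambda\geq0$ then $m_a=0$, so by (\ref{mass}) neither matter nor electric energy survives at $r<R$. The thin shell is then the only limit. For $\Omega=1$, $\Lambda>0$ this is the shell with de Sitter interior studied in \cite{AB,ABM}, which was found there to fall short of (\ref{abm}). For $\Omega=1$, $\Lambda<0$ the limit is also unique, but the shell is filled by the core with $a=R$.

This is consistent with the other known configurations that reach (\ref{abm}) for $\Lambda=0$. Guilfoyle's stars do so at infinite central pressure \cite{LZ}, where (\ref{ec}) fails. The extended solutions found numerically in \cite{AER} do so near $M=Q=R$, where $\eta=0$.

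\section{The charged bound without the Weyl relation}

In this section $\Lambda=0$, and $\Omega$ is any positive number. We assume $p_r\geq0$ and (\ref{cone}). For $v_\pm=v\pm e$, equations (\ref{sig}) and (\ref{tol}) give
\begin{equation}
\dot v_\pm+(u+v_\mp)v_\pm=4\pi r^2(\rho+P\pm\sigma)\geq0 .
\label{vpm}
\end{equation}
The integrating factor behaves like $r$ at the centre. Hence $v_\pm\geq0$, and each of them stays positive once it is positive. We may therefore define
\[
h=u+v,\qquad w=\sqrt{v_+v_-}=\sqrt{v^2-e^2},
\]
in terms of which
\begin{equation}
8\pi r^2p_r=h^2-w^2-1,\qquad8\pi r^2P=2\dot h+h^2+w^2-1 .
\label{hw}
\end{equation}
Since $p_r\geq0$ and $h(0)=1$, continuity gives $h\geq1$.

Where $w>0$, equation (\ref{vpm}), the inequality between the arithmetic and geometric means, and (\ref{cone}) give
\[
\dot w+hw\geq4\pi r^2\sqrt{(\rho+P)^2-\sigma^2}\geq\frac k\Omega\,4\pi r^2P .
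\]
The set where $w=0$ is an initial interval, possibly just the centre. On such an interval one of $v_\pm$ vanishes identically, so $\rho+P=|\sigma|$ and $P\leq0$, and the same inequality holds. Combining it with (\ref{hw}), we find that $Z=kh-\Omega w$ obeys
\[
\dot Z\leq\frac k2(1-h^2-w^2)+\Omega hw=\frac{k^2-Z^2-nw^2}{2k}.
\]
As $Z(0)=k$ and $Z$ decreases wherever $Z>k$, we have $Z\leq k$ throughout.

At the surface,
\begin{equation}
v=\frac{MR-Q^2}{R^2u},\qquad w=\frac{\sqrt{M^2-Q^2}}{Ru},\qquad h=\frac{R-M}{Ru}=\sqrt{1+w^2},
\label{surf}
\end{equation}
and $v\geq|e|$ gives $M\geq|Q|$. Since $k^2-\Omega^2=n$, the inequality $k\sqrt{1+w^2}\leq k+\Omega w$ is equivalent to $w\leq2k\Omega/n$. This in turn is equivalent to $w/h\leq2k\Omega/(k^2+\Omega^2)$, which is (\ref{second}).

To see that (\ref{second}) is sharp, take any $M>|Q|$ and $R$ that satisfy it strictly, and let $(u_1,v_1,e_1)$ be the corresponding exterior values at $R$. Use the layer of Section 3.2 with a flat interior, so that $\bar u=1$ and $\bar v=0$. Then $c=h_1-1>0$, so $p_r\geq0$. The vector in (\ref{layer}) is $(1-u_1,\,h_1-1,\,e_1)$. Its first entry is positive, and it satisfies (\ref{cone}) strictly because $v_1>0$ and $\Omega w_1>k(h_1-1)$. For small $\delta$ we therefore obtain an admissible star with the prescribed $M$, $Q$ and $R$.

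Let us relate (\ref{cone}) to the stars of \cite{SDD}. These are obtained from a neutral seed, marked by a subscript $s$, through a transformation of Harrison type \cite{Harrison}. The spatial metric is multiplied by $f^2$, the lapse is $N=N_s/f$ and the potential is $A_t=UN_s^2/f$, where $U$ is a constant and $f$ is proportional to $1-U^2N_s^2>0$. The dot derivative, being $r$ times the derivative along proper distance, is unchanged. Putting $\tanh(\chi/2)=UN_s$, one finds $h=h_s$ and, up to the sign of the charge, $v_\pm=v_s\exp(\pm\chi)$ and $\dot\chi=e$. By (\ref{hw}) and (\ref{vpm}), $r^2p_r$ and $r^2P$ are unchanged, while
\[
r^2(\rho+P\pm\sigma)=\exp(\pm\chi)\,r_s^2(\rho_s+P_s).
\]
So a generated star obeys (\ref{cone}) exactly when its seed obeys $-\rho_s\leq P_s\leq\Omega\rho_s$. The derivation of (\ref{second}) applies to it even if $r$ is not monotone inside, since we used $u>0$ only near the centre and at the surface. The class (\ref{cone}) also contains stars that cannot be generated in this way. For example, $e/v$ is constant in the charged layers just constructed, which is incompatible with $e/v=\tanh\chi$ and $\dot\chi=e\neq0$.

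Finally, (\ref{vpm}) extends (\ref{flat}) to $0<\Omega<1$. Assume $|Q|<R$ and, in place of (\ref{cone}), assume (\ref{ec}) together with $|\sigma|\leq\rho+P$. Then again $e^2\leq v^2$, and (\ref{Wdot}) gives
\[
2\dot W\leq k(1-u^2)-2uv-kv^2=\frac{k^2-W^2-(k^2-1)v^2}k .
\]
Hence $W\leq k$, and (\ref{Phi}) yields (\ref{flat}) with $\leq$ in place of $<$. This is sharp too. The layers of Section 3.2 obey $|\sigma|<\rho+P$ for $u_1$ near $u_*$ and small $\delta$, because $v_1\to k(1-u_*)$ while $e_1^2=(1-u_*)(1-nu_*)<k^2(1-u_*)^2$.

\section{Conclusions}

We have determined the supremum of $M/R$ for static charged stars obeying (\ref{ec}) and (\ref{eta}), for all $\Omega\geq1$ and both signs of $\Lambda$. The main new ingredient is the identity (\ref{id}), which compares a star with a suitably chosen neutral solution. It shows that the bound (\ref{abm}) is not optimal for $\Lambda>0$, covers $\Lambda<0$ and $\Omega>1$, and identifies the limiting mass distributions. We have also extended the bound of \cite{SDD} from generated solutions to all stars obeying the local condition (\ref{cone}).

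Some questions remain. As in \cite{KS,A09}, sharpness here refers to all solutions that obey the energy conditions, and it would be interesting to know whether a specific model such as charged Vlasov matter can approach (\ref{main}). For $\Omega<1$ the electric term in (\ref{Wdot}) changes sign, and we have treated only $\Lambda=0$ with a bound on the charge density. One may also try to use the comparison method on the higher-dimensional inequalities of \cite{Wright}.

\begin{thebibliography}{99}

\bibitem{Buchdahl} H.~A.~Buchdahl, ``General relativistic fluid spheres,'' Phys. Rev. \textbf{116} (1959) 1027.

\bibitem{A08} H.~Andr\'easson, ``Sharp bounds on $2m/r$ of general spherically symmetric static objects,'' J. Diff. Eq. \textbf{245} (2008) 2243 [gr-qc/0702137].

\bibitem{Bondi} H.~Bondi, ``Massive spheres in general relativity,'' Proc. R. Soc. A \textbf{282} (1964) 303.

\bibitem{KS} P.~Karageorgis and J.~G.~Stalker, ``Sharp bounds on $2m/r$ for static spherical objects,'' Class. Quant. Grav. \textbf{25} (2008) 195021 [arXiv:0707.3632].

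\bibitem{A09} H.~Andr\'easson, ``Sharp bounds on the critical stability radius for relativistic charged spheres,'' Commun. Math. Phys. \textbf{288} (2009) 715 [arXiv:0804.1882].

\bibitem{AB} H.~Andr\'easson and C.~G.~B\"ohmer, ``Bounds on $M/R$ for static objects with a positive cosmological constant,'' Class. Quant. Grav. \textbf{26} (2009) 195007 [arXiv:0904.2497].

\bibitem{ABM} H.~Andr\'easson, C.~G.~B\"ohmer and A.~Mussa, ``Bounds on $M/R$ for charged objects with positive cosmological constant,'' Class. Quant. Grav. \textbf{29} (2012) 095012 [arXiv:1201.5725].

\bibitem{Wright} M.~Wright, ``Buchdahl type inequalities in $d$-dimensions,'' arXiv:1506.02858.

\bibitem{BDD} C.~G.~B\"ohmer, N.~Dadhich and S.~Das, ``Buchdahl stars and bounds with cosmological constant,'' arXiv:2507.00503.

\bibitem{SDD} C.~Stelea, M.-A.~Dariescu and C.~Dariescu, ``New bound of the mass-to-radius ratio for electrically charged stars,'' arXiv preprint (October 2018).

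\bibitem{LZ} J.~P.~S.~Lemos and V.~T.~Zanchin, ``Sharp bounds on the radius of relativistic charged spheres: Guilfoyle's stars saturate the Buchdahl-Andr\'easson bound,'' arXiv:1505.03863.

\bibitem{AER} H.~Andr\'easson, M.~Eklund and G.~Rein, ``A numerical investigation of the steady states of the spherically symmetric Einstein-Vlasov-Maxwell system,'' Class. Quant. Grav. \textbf{26} (2009) 145003 [arXiv:0903.4092].

\bibitem{Harrison} B.~K.~Harrison, ``New solutions of the Einstein-Maxwell equations from old,'' J. Math. Phys. \textbf{9} (1968) 1744.

\end{thebibliography}

\end{document}
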